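\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}[defn]{Question}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\m}{\mathfrak{m}}

\title{The conjugacy problem in handlebody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the handlebody group of every genus has solvable conjugacy problem. To do so, we give an algorithm which, for a mapping class that extends over two handlebodies, decides whether its centralizer carries one of them to the other. One step of the proof also shows that if a power of a mapping class extends over a compression body, then so does a power bounded in terms of the genus.
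\end{abstract}
\maketitle

\vspace*{0.5cm} {\bf Keywords}: Handlebody group, Conjugacy problem, Compression body, Mapping class group.\vspace*{0.5cm}

\section{Introduction}
\label{sec1}
Fix a closed oriented surface $S$ of genus $g\geq 2$, with mapping class group $\Mod(S)$. All handlebodies denoted by $H$ or $H_i$ have boundary $S$. A \emph{meridian} is an essential simple closed curve that bounds a disk, and two handlebodies are regarded as equal when they have the same meridians. Thus $\Mod(S)$ acts on the set of handlebodies. The stabilizer $\Mod(S:H)$ of $H$ is the \emph{handlebody group}, and $\Mod(S:H_1,H_2)=\Mod(S:H_1)\cap\Mod(S:H_2)$ is the mapping class group of the Heegaard splitting $H_1\cup_S H_2$. The word problem in $\Mod(S:H)$ is inherited from $\Mod(S)$. This paper is about the second of Dehn's problems.

\begin{ques}
\label{ques1}
Is there an algorithm that decides whether two elements of $\Mod(S:H)$ are conjugate in $\Mod(S:H)$?
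\end{ques}

For $\Mod(S)$ the conjugacy problem was solved by Hemion \cite{Hem}, and Tao \cite{Tao} proved a linear bound on the shortest conjugator. This does not pass to subgroups: Bridson \cite{Bri} found finitely presented subgroups of mapping class groups with unsolvable conjugacy problem. Hamenst\"adt and Hensel \cite{HH2} proved that the handlebody group of genus $2$ acts geometrically on a CAT(0) cube complex, which answers Question \ref{ques1} for $g=2$. For $g\geq 3$ they proved that the Dehn function is exponential, so the group is neither CAT(0) nor biautomatic. It is also exponentially distorted in $\Mod(S)$ \cite{HH1}. To our knowledge, Question \ref{ques1} was open for every $g\geq 3$.

On the topological side, Oertel \cite{Oer} gave a Nielsen--Thurston type classification of automorphisms of handlebodies. Casson and Long \cite{CL} showed how to find the minimal compression bodies over which a pseudo-Anosov map extends, and Agol and Ren \cite{AR} extended this to all surface homeomorphisms, up to symmetry. These are the closest earlier results. They concern one minimal compression. A handlebody is in general reached by a chain of them, and a symmetry of an intermediate surface need not lift to a symmetry of the original map.

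Part of our argument resembles one used by Zou \cite{Zou} for bounding Heegaard distance. He takes an element of $\Mod(S:H_1,H_2)$, cuts $S$ along its reducing curves, and examines each piece from both handlebodies, where it is accounted for by disks, annuli or $I$-bundles. Question \ref{ques1} is also a question about an element of $\Mod(S:H_1,H_2)$: once two elements of the handlebody group have been conjugated to each other in $\Mod(S)$, we have one map and two handlebodies. We likewise use disks, annuli and $I$-bundles to compare the two sides. None of the statements of \cite{Zou} is needed. Write $Z(f)$ for the centralizer of $f$ in $\Mod(S)$.

\begin{thm}
\label{thm1}
For every $g\geq 2$ there is an algorithm which, given handlebodies $H_1,H_2$ and $f\in\Mod(S:H_1,H_2)$, decides whether $h(H_1)=H_2$ for some $h\in Z(f)$. Consequently, the handlebody group of genus $g$ has solvable conjugacy problem.
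\end{thm}

\begin{rmk}
So one can decide whether two oriented bundles over the circle with fiber a genus $g$ handlebody are isomorphic. The algorithm uses a finite table that depends only on $g$. We prove that the table exists but do not write it down, and we claim neither uniformity in $g$ nor a bound on the running time. The theorem does not solve the conjugacy problem in the quotient $\mathrm{Out}(F_g)$.
\end{rmk}

The proof reduces $Z(f)$ to an abelian group, whose orbits are then separated in nilpotent quotients of $\pi_1(S)$. This last step has a second use. Biringer, Johnson and Minsky \cite{BJM} proved that if the stable lamination of a pseudo-Anosov map $f$ is a projective limit of meridians of $H$, then some power of $f$ extends over a nontrivial compression body in $H$; see also \cite{Ack}. Mullican \cite{Mul} showed that no single power works for all surfaces. For a fixed surface we have the following bound.

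\begin{cor}
\label{cor1}
Let $f\in \Mod(S)$, and let $k<3^{2g}$ be the order of its action on $H_1(S;\mathbb Z/3)$. If a nonzero power of $f$ extends over a compression body with outer boundary $S$, then $f^k$ extends over the same compression body. In particular, if $f$ is pseudo-Anosov and its stable lamination is a projective limit of meridians of $H$, then $f^k$ extends over a nontrivial compression body in $H$.
\end{cor}

Section \ref{sec2} collects the lemmas. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Corollary \ref{cor1} in Section \ref{sec4}.

\section{Some Lemmas}
\label{sec2}
We work in the PL category. Surfaces are compact and oriented, and may be disconnected. Homeomorphisms preserve orientation, except for the involutions denoted by $\iota$. Isotopies may move the boundary unless we say otherwise, and $\simeq$ means ``is isotopic to''. A surface is \emph{negative} if each component has negative Euler characteristic. An object is \emph{found by search} if it is known to exist in a recursively enumerable family and its defining property can be verified. A handlebody is given by a complete system of meridians, so equality of handlebodies is decided by word problems in free groups.

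\subsection{Abelian groups acting on handlebodies}
Let $\pi=\pi_1(S)$, let $I$ be the augmentation ideal of $\mathbb Q[\pi]$, and let $Q_n=\mathbb Q[\pi]/I^n$. This is a finite dimensional algebra on which $\mathrm{Aut}(\pi)$ acts. Inner automorphisms preserve every two-sided ideal, so $\Mod(S)$ acts on the set of such ideals.

For a compression body $C$ with outer boundary $S$, let $N(C)$ be the kernel of $\pi\to\pi_1(C)$. It determines $C$, by Dehn's lemma. Let $J_n(C)\subset Q_n$ be the ideal generated by the elements $x-1$ with $x\in N(C)$. The group $\pi_1(C)$ is a free product of orientable surface groups and a free group, so it is residually free \cite{Bau}. By the Magnus embedding of a free group,
\begin{equation}
\label{eq1}
N(C)=\{x\in\pi \mid x-1\in J_n(C)\text{ for all }n\}.
\end{equation}

Let $\Mod(S)[3]$ be the finite index subgroup acting trivially on $H_1(S;\mathbb Z/3)$. The next lemma is the classical neatness argument of Serre and Borel \cite[\S17]{Bor}, applied to $Q_n$.

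\begin{lem}
\label{lem:root}
Let $a\in\Mod(S)[3]$ and $r\geq1$. If $a^r$ fixes an ideal $J\subset Q_n$, then so does $a$.
\end{lem}
\begin{proof}
Lift $a$ to an automorphism $\alpha$ of $\pi$. Each $I^i/I^{i+1}$ is a quotient of $H_1(S;\mathbb Q)^{\otimes i}$. So the eigenvalues of $\alpha$ on $Q_n$ are products of eigenvalues on $H_1(S)$, and they are algebraic units congruent to $1$ modulo $3$. If the ratio $\zeta$ of two of them is a root of unity, then $(\zeta-1)/3$ is an algebraic integer whose conjugates all have modulus less than $1$. Hence $\zeta=1$. Therefore $z\mapsto z^r$ is injective on the spectrum of $\alpha$, with nonzero derivative. By Hermite interpolation, $\alpha$ is a complex polynomial in $\alpha^r$, and so it preserves $J$.
\end{proof}

\begin{lem}
\label{lem:abelian}
There is an algorithm which, given handlebodies $H_1,H_2$ and finitely many generators of an abelian subgroup $A<\Mod(S)$, decides whether $H_2\in A\cdot H_1$.
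\end{lem}
\begin{proof}
A positive answer is certified by an element of $A$, so it suffices to certify negative answers. Put
\[X_n=\{a\in A\mid a J_n(H_1)=J_n(H_2)\}.\]
These sets decrease with $n$. Suppose that none is empty. Then some coset $bA'$ of $A'=A\cap\Mod(S)[3]$ meets all of them, and $X_n\cap bA'$ is a coset of the stabilizer $A_n$ of $J_n(H_1)$ in $A'$. By Lemma \ref{lem:root}, each $A'/A_n$ is torsion free. So the rank drops at every proper step of the chain $A_1\supset A_2\supset\cdots$, and the chain stabilizes. Hence some $a$ lies in every $X_n$, and $a(H_1)=H_2$ by \eqref{eq1}. Thus the answer is negative exactly when some $X_n$ is empty.

It remains to certify that $X_n$ is empty. Let $G$ be the group of automorphisms of $Q_n$ induced by the preimage of $A$ in $\mathrm{Aut}(\pi)$. Inner automorphisms act through a finitely generated nilpotent group, so $G$ is polycyclic. It preserves the lattice given by the image of $\mathbb Z[\pi]$. If $J_n(H_1)$ and $J_n(H_2)$ have different dimensions, then $X_n$ is empty. Otherwise they correspond to primitive vectors $\pm v_1$ and $\pm v_2$ in an exterior power $U$ of this lattice, and $X_n$ is empty if and only if $\pm v_2\notin Gv_1$.

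This says that neither of $\pm v_2$ is conjugate to $v_1$ in the polycyclic group $U\rtimes G$. In a polycyclic group, non-conjugate elements remain non-conjugate in some finite quotient \cite{For,Rem}. So $X_n$ is empty if and only if, for some integer $q\geq1$, neither of $\pm v_2$ lies in $Gv_1$ modulo $qU$. For each pair $(n,q)$ this is a finite computation.
\end{proof}

\subsection{Disks, annuli and $I$-bundles}
Let $R\subset S$ be a subsurface with essential boundary. Compress $R$ in $H$ as far as possible, and fill in the spheres that appear. The region swept out is a compression body $C(R,H)\subset H$, possibly disconnected. It has outer boundary $R$, vertical boundary $\partial R\times[0,1]$, and an incompressible inner boundary $R^-$. Disks and annuli may occur as components of $R^-$. Closed surfaces do not, since $H$ is a handlebody. Homeomorphisms of compression bodies are required to respect the three parts of the boundary. The following facts are standard; see \cite{Bon} and \cite[Chapter 3]{CM}, and \cite{Mat} for the algorithm that finds compressing disks.

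\begin{lem}
\label{lem:comp}
\begin{enumerate}
\item $C(R,H)$ is unique up to isotopy of $H$ fixing $S$, and it can be constructed algorithmically.
\item A homeomorphism between the outer boundaries of two compression bodies extends if and only if it matches their meridians. Its isotopy class determines the isotopy class of the restriction of the extension to the inner boundary.
\end{enumerate}
\end{lem}

We call the latter map the \emph{inner restriction}. Next we recall the characteristic submanifold theorem \cite{JS,Joh}, in its algorithmic form \cite{JT}, \cite[Chapter 6]{Mat}. Let $V$ be a handlebody, and let $F\subset\partial V$ be an incompressible negative subsurface whose complement is a union of annuli. Call $(V,F)$ \emph{rigid} if it is not an $I$-bundle with horizontal boundary $F$, and every incompressible annulus with boundary in $F$ is parallel into $\partial V$, either into $F$ or to a component of $\partial V-F$.

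\begin{lem}
\label{lem:jsj}
One can construct disjoint annuli in $V$, with boundary in $F$, that cut $(V,F)$ into pieces of three kinds:
\begin{enumerate}
\item solid tori, meeting $F$ in annuli;
\item $I$-bundles over surfaces of negative Euler characteristic, meeting $F$ in their horizontal boundary;
\item rigid pairs.
\end{enumerate}
Taking the $I$-bundles maximal, the pieces of the last two kinds and the fibrations of the $I$-bundles are unique up to isotopy of $(V,F)$.
\end{lem}

Exchanging the endpoints of each fiber gives a free orientation-reversing involution $\iota$ on the horizontal boundary of the $I$-bundles.

\begin{lem}
\label{lem:rigid}
There are finitely many isotopy classes of homeomorphisms between two rigid pairs, and they can be listed.
\end{lem}
\begin{proof}
A homeomorphism induces an outer isomorphism of free groups that matches the cores of the complementary annuli, up to order and inversion. For rigid pairs, every such outer isomorphism is induced by a homeomorphism of either orientation, which is unique up to isotopy, and there are only finitely many \cite{Joh,Wal}. Whitehead's algorithm \cite{Whi} finds one such outer isomorphism if there is any. McCool's algorithm \cite{McC} gives generators of the finite group by which they differ, so all of them can be listed. The homeomorphisms are then found by search, and we keep those that preserve orientation.
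\end{proof}

\subsection{Periodic maps}
We use two classical facts about a negative surface; see \cite{BH,MH}. Its group of homeomorphisms of either orientation, modulo isotopy, has finitely many conjugacy classes of finite subgroups. Also, a homeomorphism that conjugates one periodic map to another up to isotopy is isotopic to one that conjugates them exactly.

\begin{lem}
\label{lem:disks}
Let $Y$ be a negative surface with $\chi(Y)\geq\chi(S)$, and let $\theta$ be a periodic map of $Y$ that extends over a compression body $C$ with outer boundary $Y$. Then there is a $\theta$-invariant family $\Delta$ of disjoint meridians, of size bounded in terms of $g$, such that compressing along $\Delta$ and discarding spheres gives the inner boundary of $C$.
\end{lem}
\begin{proof}
We compress in rounds, using the usual wave surgery. Suppose that an invariant family has been compressed. The resulting surface carries a periodic map, again called $\theta$, which extends over the rest of $C$. Give the components other than disks and spheres an invariant hyperbolic or flat metric with geodesic boundary. If there is still a meridian, let $d$ be a shortest one. It is a geodesic, possibly a boundary component.

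Suppose that $d'=\theta^i(d)$ crosses $d$. Choose disks $D,D'$ bounded by $d,d'$ that meet only in arcs. There are two disjoint outermost subdisks of $D'$, so one of them meets $d'$ in an arc of at most half the length of $d$. Close up this arc with the shorter arc of $d$. The resulting simple curve bounds a disk, and it is essential because geodesics form no bigons. It has corners and is no longer than $d$, contradicting the choice of $d$.

So the orbit of $d$ is a disjoint union of curves. We compress along the interior boundary curves of a thin invariant neighborhood of this orbit. After shrinking the scars of the earlier compressions, we may assume that these curves miss the scars, so they are curves in $Y$. Each round adds a new isotopy class to a disjoint family in $Y$, so the number of rounds is bounded. The order of $\theta$ is bounded as well, and hence so is the number of curves in a round.
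\end{proof}

Fix a finite list of pairs $(B,\theta_B)$ representing all conjugacy classes of periodic maps of negative surfaces with $\chi(B)\geq\chi(S)$. The empty surface is allowed. The next definition records what a handlebody looks like from the periodic part of a mapping class.

\begin{defn}
A \emph{label} $\m=(Y,\theta,C,W,\iota,j)$ consists of the following.
\begin{enumerate}
\item $Y$, $\theta$ and $C$ are as in Lemma \ref{lem:disks}, and the inner boundary $Y^-$ has no closed component.
\item $W\subset Y^-$ is a negative subsurface with a free orientation-reversing involution $\iota$, and $j:B\to Y^-$ is an embedding of a surface from the list. The surfaces $W$ and $j(B)$ are disjoint and lie in the interior of $Y^-$. Their complement consists of annuli and of disk components of $Y^-$.
\item Up to isotopy, the inner restriction $\theta^-$ of $\theta$ preserves $W$, commutes with $\iota$, and satisfies $\theta^-j=j\theta_B$.
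\item The boundary circles of $Y$ and of $W$ are numbered.
\end{enumerate}
An \emph{equivalence} from $\m$ to a label $\m'$ with the same $(B,\theta_B)$ is a homeomorphism $e:Y\to Y'$ with $e\theta=\theta'e$ that has an extension $C\to C'$ carrying $W$, $\iota$, $j$ and the numberings to those of $\m'$.
\end{defn}

By the facts above, it is enough that the inner restriction of $e$ carry these data to each other up to isotopy. Let $E(Y,\theta)$ be the group of homeomorphisms of $Y$ that commute with $\theta$ and fix $\partial Y$ pointwise. A homeomorphism that commutes with $\theta$ and preserves each boundary circle can be isotoped equivariantly into $E(Y,\theta)$, because the centralizer of a rotation in the group of orientation-preserving circle homeomorphisms is connected.

\begin{lem}
\label{lem:finite}
There are finitely many equivalence classes of labels.
\end{lem}
\begin{proof}
Choose $\Delta$ by Lemma \ref{lem:disks}. Passing to the quotient orbifold shows that there are finitely many triples $(Y,\theta,\Delta)$ up to equivariant homeomorphism. Fix one, with a numbering of $\partial Y$. Then $\theta^-$ is represented by a periodic map that permutes the scars. Let $Z^-$ be its centralizer in the mapping class group $\Mod(Y^-)$, where boundary circles may be rotated and permuted.

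We first show that the inner restrictions of the elements of $E(Y,\theta)$ that extend over $C$ contain a finite index subgroup of $Z^-$. Consider the elements of $Z^-$ that preserve each boundary circle. Each is represented by a $\theta^-$-equivariant homeomorphism, which we take to be the identity on the disk and annulus components. Those having such a representative that fixes every point with nontrivial stabilizer form a finite index subgroup. We can isotope this representative equivariantly so that it fixes $\partial Y^-$ and the scars pointwise. Indeed, a scar centered at a point with nontrivial stabilizer is already fixed up to equivariant isotopy, and the other orbits of scars are moved back one at a time, by lifting an isotopy of the quotient orbifold. Extending by the identity over the tubes and the discarded spheres gives an element of $E(Y,\theta)$, and it extends over $C$.

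It remains to show that the data $(W,\iota,j)$, with $\partial W$ numbered, that are compatible with $\theta^-$ fall into finitely many $Z^-$-orbits. For this it suffices that the pairs consisting of such data and a compatible periodic class $\theta^-$ fall into finitely many $\Mod(Y^-)$-orbits.

The data alone have finitely many orbits, so fix them. Then $\theta^-$ is determined on $j(B)$. On $W$ it generates a finite group together with $\iota$. So it has finitely many possibilities there, up to conjugation by maps that commute with $\iota$ and preserve each boundary circle; such maps extend to $Y^-$ preserving the data. It also has finitely many possibilities on the disk and annulus components of $Y^-$. Two classes that agree on all these parts differ by an element of the lattice $T$ of multitwists along the remaining annuli. Let $\theta^-$ have order $r$, and let $\vartheta$ be its action on $T$. If $t\theta^-$ is periodic, then $t$ lies in the kernel of $1+\vartheta+\dots+\vartheta^{r-1}$. Conjugation by $T$ changes $t$ by the image of $1-\vartheta$, which has finite index in this kernel. So there are finitely many orbits.
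\end{proof}

We attach a lattice to each label $\m$. Let $\tau$ consist of the cores of the annuli in the complement of $W\cup j(B)$ in $Y^-$. Let $e\in E(Y,\theta)$ be a self-equivalence of $\m$. Its inner restriction is the identity on $j(B)$, commutes with $\iota$ on $W$, and preserves each boundary circle of $Y^-$ and of $W$. The involution $\iota$ preserves no boundary circle, since it is free and reverses orientation. So $e$ has an extension over $C$ that is the identity on the vertical boundary and whose inner restriction has the form
\begin{equation}
\label{eq2}
t\circ w.
\end{equation}
Here $t$ is a multitwist along $\tau$, while $w$ is supported in $W$ and commutes with $\iota$. Let $L(\m)\subset\mathbb Z^{\tau}$ be the set of all $t$ that arise in this way, from some self-equivalence and some extension. It is a subgroup, because the maps $t$ commute with the maps $w$. An equivalence from $\m$ to $\m'$ carries $L(\m)$ to $L(\m')$.

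\begin{lem}
\label{lem:table}
For fixed $g$, there is an algorithm that decides whether two labels are equivalent, finds an equivalence if they are, and computes generators of $L(\m)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:finite}, there is a finite table containing one label from each class, together with generators of its lattice. The algorithm contains this table. Given a label, it finds by search an equivalence to an entry of the table.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec3}
Let $f\in\Mod(S:H_1,H_2)$. We reduce from $Z(f)$ to an explicit subgroup in 3.1, treat the periodic part of $f$ in 3.2 and 3.3, and finish with Lemma \ref{lem:abelian} in 3.4.

\subsection{The centralizer}
Compute the canonical reduction system $\sigma$ of $f$ \cite{BeH}. It may be empty. Let $R$ be the complement of an open annular neighborhood of $\sigma$. Write $R=P\sqcup Y$, where the first return maps of $f$ are pseudo-Anosov on the components of $P$ and periodic on the components of $Y$. Find by search a representative of $f$ that preserves $P$ and $Y$, is periodic on $\partial P$, and restricts to a periodic map $\theta$ of $Y$. Choose $m\geq1$ such that $f^m$ is the identity on $Y\cup\partial P$ and preserves each component of $P$.

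Let $P_1,\dots,P_s$ be the unions of the $f$-orbits of components of $P$. Let $f_i$ be the homeomorphism equal to $f^m$ on $P_i$ and to the identity elsewhere. Let $A_0$ be the abelian group generated by the $f_i$ and by the products of the Dehn twists along each $f$-orbit in $\sigma$. Extending by the identity, regard $E=E(Y,\theta)$ as a group of homeomorphisms of $S$. Then $E$ and $A_0$ commute with each other and with $f$. Let $Z_0<Z(f)$ be the subgroup that they generate.

\begin{clm}
\label{clm1}
One can compute a finite set $\mathcal F\subset Z(f)$ with $Z(f)=\mathcal F Z_0$.
\end{clm}
\begin{proof}
The group $Z(f)$ preserves $\sigma$, $P$ and $Y$. Pass to the finite index subgroup that preserves each component of $R$ and of $\partial R$. The restriction of any of its elements $h$ to $Y$ is isotopic to an element of $E$. A pseudo-Anosov map generates a finite index subgroup of its centralizer \cite{McCa}. So in a further finite index subgroup, $h$ is isotopic to a power of $f^m$ on one component of each $P_i$, and hence to the same power on all of $P_i$. Such an $h$ differs from an element of $Z_0$ by a multitwist along $\sigma$ that commutes with $f$, and this multitwist lies in $A_0$. Thus $Z_0$ has finite index.

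A finite symmetric generating set of $Z(f)$ can be computed \cite{RSY}, and $Z_0$ is recursively enumerable. So we can find by search a finite set $\mathcal F\subset Z(f)$ containing $1$ such that $xy\in\mathcal FZ_0$ for every generator $x$ and every $y\in\mathcal F$. Then $\mathcal FZ_0=Z(f)$.
\end{proof}

For $y\in\mathcal F$, the handlebody $y^{-1}(H_2)$ is again $f$-invariant. Replacing $H_2$ by each of these in turn, it suffices to decide whether $H_2\in Z_0\cdot H_1$.

\subsection{The label of a handlebody}
Let $H$ be an $f$-invariant handlebody. Construct $C(R,H)=C(P,H)\sqcup C(Y,H)$, with inner boundary $R^-=P^-\sqcup Y^-$. The closure of its complement is a union of handlebodies. Let $V$ be one of them, and let $F$ be the union of the negative components of $R^-\cap V$. If $F$ is nonempty, then it is incompressible, so $\partial V-F$ contains no disk component and is a union of annuli. Apply Lemma \ref{lem:jsj} to each such pair $(V,F)$, and shrink the pieces so that they are disjoint and miss $\partial R^-$.

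By Lemmas \ref{lem:comp} and \ref{lem:jsj}, this decomposition is natural. That is, if $h\in Z(f)$, then $h$ has an extension $\hat h:H\to h(H)$ that carries the compression bodies, the rigid pieces and the fibered $I$-bundles of $H$ to those of $h(H)$. In particular this applies to $h=f$.

Let $W\subset Y^-$ be the horizontal boundary of those $I$-bundles whose horizontal boundary lies entirely in $Y^-$, with its involution $\iota$. Let $X\subset Y^-$ be the union of the other negative subsurfaces in which the pieces meet $Y^-$. A component of $X$ either lies in a rigid piece, or is one end of a product $I$-bundle whose other end lies in $P^-$. The inner restriction of $\theta$ preserves $X$ and is periodic there, up to isotopy.

For $H=H_1$, find by search a pair $(B,\theta_B)$ from the list and a homeomorphism $j_1:B\to X$ that is equivariant up to isotopy. Number the boundary circles of $Y$ and $W$. This gives a label
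\[\m_1=(Y,\theta,C(Y,H_1),W,\iota,j_1).\]
The body $C(Y,H_1)$ is built from $Y^-\times[0,1]$ by adding $0$-handles and $1$-handles, and we attach them away from the curves $\tau$. So $\tau$ has a copy in $Y$. A multitwist $t$ along $\tau$ then defines a multitwist $\tilde t$ of $S$ along curves in $Y$, which extends over $C(Y,H_1)$ with inner restriction $t$.

\begin{clm}
\label{clm2}
Let $E_1<E$ be the group of self-equivalences of $\m_1$ in $E$. Then
\[E_1\cdot H_1=\{\tilde t(H_1)\mid t\in L(\m_1)\}.\]
\end{clm}
\begin{proof}
Let $e\in E_1$ have an extension with inner restriction $t\circ w$, as in \eqref{eq2}. Then $\tilde t^{-1}e$ extends over $C(Y,H_1)$ by a map that is the identity on the vertical boundary and has inner restriction $w$. Since $w$ commutes with $\iota$ and is the identity on $\partial W$, it extends over the $I$-bundles belonging to $W$ by a map that is the identity on their vertical boundary. Extend by the identity over the rest of $H_1$. This shows that $\tilde t^{-1}e\in\Mod(S:H_1)$, so $e(H_1)=\tilde t(H_1)$. Every $e\in E_1$ has such a $t$, and by definition every $t\in L(\m_1)$ comes from such an $e$.
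\end{proof}

\subsection{Comparing the two sides}
\begin{clm}
\label{clm3}
One can compute a finite set $\mathcal E\subset E$, possibly empty, with the following property: if $H_2=ea(H_1)$ with $e\in E$ and $a\in A_0$, then $e\in\mathcal E E_1$.
\end{clm}
\begin{proof}
Decompose both handlebodies as in 3.2, and write $\iota_1,\iota_2$ for the involutions of all their $I$-bundles. Suppose that $h=ea$ carries $H_1$ to $H_2$. Let $\hat h:H_1\to H_2$ and $\hat f:H_1\to H_1$ be extensions of $h$ and $f$ that respect the decompositions. The restriction of $h$ to $Y$ is $e$. So $e$ is an equivalence from $\m_1$ to a label whose entries $C$, $W$, $\iota$ are those of $H_2$, and whose embedding is $\hat h\circ j_1$. There are finitely many numberings of the boundary circles. We show that the isotopy class of $\hat h\circ j_1$ lies in a finite list that can be computed without knowing $h$. Let $X_0$ be a component of $j_1(B)$.

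Case 3.1. $X_0$ lies in a rigid piece. Then $\hat h$ maps this piece to a rigid piece of $H_2$, and Lemma \ref{lem:rigid} lists the possibilities for $\hat h|_{X_0}$.

Case 3.2. $X_0$ is one end of a product $I$-bundle whose other end $X_1$ lies in $P^-$. Say that $X_1$ lies in the inner boundary of $C(P_i,H_1)$. On $P_i$ the map $h$ is isotopic to $f^{mn}$ for some $n\in\mathbb Z$. Since $f$ extends over $H_1$, the identity of $P_i$ extends to a homeomorphism $C(P_i,H_1)\to C(P_i,H_2)$. We can test this condition on the defining meridians of the two bodies, and if it fails we take $\mathcal E=\emptyset$. Otherwise, find such an extension by search, and let $\kappa$ be its inner restriction. By Lemma \ref{lem:comp}(2),
\[\hat h|_{X_1}\simeq\kappa\circ\hat f^{mn}|_{X_1}.\]
Now $f^m$ is the identity on $Y$, so $\hat f^m$ is isotopic to the identity on $Y^-$. Hence it preserves $X_0$ and is isotopic to the identity there. It therefore preserves the $I$-bundle and is isotopic to the identity on the other end $X_1$. So $\hat h|_{X_1}\simeq\kappa|_{X_1}$, whatever $n$ is. Isotope $\kappa$ so that $\kappa(X_1)$ is an end of an $I$-bundle of $H_2$; if this is impossible, take $\mathcal E=\emptyset$. Then
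\[\hat h|_{X_0}\simeq\iota_2\circ\kappa\circ\iota_1|_{X_0},\]
and there is a single possibility.

Combine the possibilities for all components $X_0$ and all numberings of $\partial W$, keeping the numbering of $\partial Y$. Discard the combinations that do not define labels; this only involves isotopy questions on surfaces. We obtain a finite list of labels over $(Y,\theta)$, and $e$ is an equivalence from $\m_1$ to one of them. Use Lemma \ref{lem:table} to find the members of the list that are equivalent to $\m_1$, and one equivalence from $\m_1$ to each. These equivalences preserve each circle of $\partial Y$, so we may take them in $E$. Let $\mathcal E$ be the set that they form. If $e'\in\mathcal E$ has the same target as $e$, then $e'^{-1}e\in E_1$.
\end{proof}

\subsection{The decision}
Let $A$ be the group generated by $A_0$ and the multitwists $\tilde t$ with $t\in L(\m_1)$. The $\tilde t$ are twists along disjoint curves in $Y$, and $A_0$ is supported outside the interior of $Y$. So $A$ is abelian, and Lemma \ref{lem:table} provides finitely many generators. Since $E_1$ commutes with $A_0$, Claim \ref{clm2} gives
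\[E_1A_0\cdot H_1=A\cdot H_1.\]
By Claim \ref{clm3}, $H_2\in Z_0\cdot H_1$ if and only if $H_2\in\mathcal E E_1A_0\cdot H_1$. This holds if and only if
\[e^{-1}(H_2)\in A\cdot H_1\quad\text{for some }e\in\mathcal E,\]
which is decidable by Lemma \ref{lem:abelian}. This proves the first assertion.

Finally, let $f,f'\in\Mod(S:H)$. Decide whether they are conjugate in $\Mod(S)$ \cite{Hem,Tao}. If they are not, we are done. If they are, find $x$ with $xf'x^{-1}=f$, and put $H_1=H$ and $H_2=x(H)$. Then $f\in\Mod(S:H_1,H_2)$. An element $u\in\Mod(S)$ satisfies $ufu^{-1}=f'$ and $u(H)=H$ exactly when $h=xu$ lies in $Z(f)$ and carries $H_1$ to $H_2$. So the first assertion decides whether $f$ and $f'$ are conjugate in $\Mod(S:H)$. \qed

\section{Powers that extend}
\label{sec4}
We now prove Corollary \ref{cor1}. An element of $\mathrm{GL}(2g,\mathbb Z/3)$ generates an algebra with at most $3^{2g}$ elements, by the Cayley--Hamilton theorem. So $k<3^{2g}$.

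Suppose that $f^r$ extends over a compression body $C$, where $r\geq1$. Put $a=f^k$. Then $a\in\Mod(S)[3]$, and $a^r$ fixes $J_n(C)$ for every $n$. By Lemma \ref{lem:root}, so does $a$. By \eqref{eq1}, $a$ preserves $N(C)$ and hence the meridians of $C$. Therefore $a$ extends over $C$.

If $f$ is pseudo-Anosov and its stable lamination is a projective limit of meridians of $H$, then by \cite{BJM} some power of $f$ extends over a nontrivial compression body $C\subset H$. By what we have just proved, $f^k$ extends over $C$. \qed

\end{document}
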